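\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\setS}{\mathbb S}
\newcommand{\UU}{\mathbf U}
\newcommand{\CC}{\mathbf C}
\newcommand{\XX}{\mathbf X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hr}{\par\noindent\rule[0.25\baselineskip]{\textwidth}{0.6pt}\par\noindent}

\begin{document}

\title{An Optimal Lagrangian Cutting Approach to Conically Constrained\\ Variational Inequalities under Weak Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
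\maketitle

\begin{abstract}
We study mixed variational inequalities with an $L$-Lipschitz non-monotone mapping and convex conic constraints. Zhao, Zhu and Zhang obtained an $o(1/\sqrt k)$ rate for this model under primal-dual variational coherence. We relax coherence to a weak Minty condition with parameter $\rho\ge0$ and determine the complexity of the resulting class. For $\rho L<1$, we give a primal-dual method whose whole sequence converges to a KKT point, with best residual $o(1/\sqrt k)$. It finds an $\eps$-KKT point with $O\big(L^2D^2/((1-\rho L)\eps^2)\big)$ evaluations of the mapping, where $D$ is the initial distance to a weak Minty solution. This improves the known dependence on $1-\rho L$ even without constraints, and we prove a matching lower bound for all deterministic methods. For $\rho L\ge1$, every method needs a number of evaluations exponential in the dimension. Finally, an example shows that the method of Zhao, Zhu and Zhang need not converge as a whole sequence under coherence.
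\end{abstract}

\section{Introduction}\label{intro}

For a variational inequality (VI) whose mapping is not monotone, two basic questions are how much non-monotonicity an algorithm can tolerate and what it costs. This paper answers both for weak Minty problems with conic constraints. Let $\UU\subseteq\RR^n$ be closed and convex, let $\CC\subseteq\RR^m$ be a closed convex cone, and let $G:\UU\to\RR^n$, $J:\UU\to\RR$ and $\Theta:\UU\to\RR^m$. The model is
\[
\begin{aligned}
\mbox{(VIP)}\qquad&\mbox{Find $u^*\in\Gamma:=\{u\in\UU\mid\Theta(u)\in-\CC\}$ such that}\\
&\ip{G(u^*)}{u-u^*}+J(u)-J(u^*)\ge0,\quad\forall u\in\Gamma .
\end{aligned}
\]
Here $G$ is $L$-Lipschitz, $J$ is convex, and $\Theta$ is convex with respect to $\CC$. Neither $J$ nor $\Theta$ has to be differentiable.

Our starting point is the augmented Lagrangian method ALAVI of Zhao, Zhu and Zhang~\cite{ZZZ}. It never projects onto $\Gamma$, and its subproblems decompose when the data are separable. Its analysis assumes \emph{primal-dual variational coherence}, which means that the Lagrangian system of (VIP) has a Minty solution. Theorems~1 and~2 of~\cite{ZZZ} state that the iterates are bounded, that their cluster points are KKT points, that the whole sequence converges, and that the KKT residual is $o(1/\sqrt k)$ along a subsequence. The third assertion needs correction. Its proof applies the Minty inequality at a cluster point, which need not be a Minty solution, and Appendix~\ref{appendix} gives a counterexample.

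For VIs with a Minty solution and a simple feasible set, cluster point results and $O(\eps^{-2})$ bounds are well established; see Dang and Lan~\cite{DL}, Malitsky~\cite{Mal}, and Huang and Zhang~\cite{HZ}. Ye and He~\cite{YH} and Burachik and D\'iaz Mill\'an~\cite{BD} force convergence of the whole sequence by retaining every separating half-space. Anagnostides \emph{et al.}~\cite{AFSZ} obtain a bound polynomial in the dimension and $\log(1/\eps)$ by an ellipsoid method, and Soleymani \emph{et al.}~\cite{SFJ} do so with a resolvent oracle.

The \emph{weak} Minty condition of Diakonikolas \emph{et al.}~\cite{DDJ} allows the Minty inequality to fail by $\rho$ times the squared residual. Evens \emph{et al.}~\cite{ELP} use a primal-dual version of it for linearly coupled problems. The admissible range grew from $\rho L<1/8$ in~\cite{DDJ} to $\rho L<1/2$ in Pethick \emph{et al.}~\cite{PLPFC}, to about $0.63$ in Fan \emph{et al.}~\cite{FLC}, and to $\rho L<1$ in Alacaoglu, Kim and Wright~\cite{AKW}. The last paper is the closest to ours in terms of complexity. Write
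\[
\delta:=1-\rho L,
\]
and let $D$ be the initial distance to a weak Minty solution. The method of~\cite{AKW} takes $O(D^2/((\eta-\rho)^2\eps^2))$ relaxed proximal steps with a parameter $\eta\in(\rho,1/L)$. Each step costs $\widetilde O(1/(1-\eta L))$ evaluations, so the best choice of $\eta$ gives $\widetilde O(L^2D^2/(\delta^3\eps^2))$. Pethick, Mavrothalassitis and Cevher~\cite{PMC} remove the logarithm in $\eps$ by an error correction. Their scheme also follows the relaxed proximal point method, whose estimate carries a factor $\delta^{-2}$ before any inner iteration is counted. The limit $\rho L=1$ was conjectured in~\cite{FLC}, and it is shown in~\cite{PMC} to be tight for the relaxed proximal point method. We know of no earlier result that determines the dependence on $\delta$, or that establishes this limit for all algorithms.

Our contributions are the following.
\begin{description}
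\item[(i)] We design a method, called LCAVI, which uses the same kind of subproblem as ALAVI. Under weak coherence with any $\rho<1/L$, its whole sequence converges to a KKT point (Theorem~\ref{thm:conv}). The hypothesis of~\cite{ZZZ} falls under the case $\rho=0$.
\item[(ii)] We show that LCAVI has an $o(1/\sqrt k)$ rate and needs $O(L^2D^2/(\delta\eps^2))$ evaluations of $G$ (Theorem~\ref{thm:rate}). The same bound holds for the general inclusions of~\cite{AKW,PMC}.
\item[(iii)] We prove that every deterministic method needs $\Omega(L^2D^2/(\delta\eps^2))$ evaluations in high dimension (Theorem~\ref{thm:lower}). Thus (ii) is optimal in $L$, $D$, $\eps$ and $\rho$ simultaneously.
\item[(iv)] We show that for $\rho L\ge1$ even randomized methods need exponentially many evaluations (Theorem~\ref{thm:hard}). For $\rho L<1$, a number polynomial in the dimension, $1/\delta$ and $\log(LD/\eps)$ suffices (Theorem~\ref{thm:ell}).
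\end{description}
The gain in (ii) comes from never solving the ill-conditioned proximal subproblem. We track its solution while its center moves slowly, and add up the weak Minty inequalities met along the way. Each of them may be useless alone, but their sum gives a cut whose depth does not deteriorate as $\delta\to0$. The results are theoretical, and the absolute constants in our upper bounds are large and have not been optimized.

Section~\ref{sec:pre} introduces the KKT mapping and weak coherence, and Section~\ref{sec:suff} gives sufficient conditions for the latter. Section~\ref{sec:alg} presents LCAVI and proves its convergence. Section~\ref{sec:rate} contains the upper and lower complexity bounds, and Section~\ref{sec:ell} treats fixed dimension.

\section{Preliminaries}\label{sec:pre}

Norms are Euclidean. We write $\CC^*$ for the dual cone of $\CC$ and $\Pi$ for the projection onto $\CC^*$. Primal-dual pairs $x=(u,p)$ range over $\XX:=\UU\times\CC^*$, and the two blocks of any other vector $t\in\RR^{n+m}$ are denoted $t_u$ and $t_p$.

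\begin{assumption}\label{A1}\ \\
{\rm(H$_1$)} $\UU$ is nonempty, closed and convex, and $G$ is $L$-Lipschitz on $\UU$, with $L>0$.\\
{\rm(H$_2$)} $J:\UU\to\RR$ is convex and lower semicontinuous.\\
{\rm(H$_3$)} $\Theta$ is $\CC$-convex, that is, $\ip{p}{\Theta(\cdot)}$ is convex on $\UU$ for every $p\in\CC^*$.\\
{\rm(H$_4$)} $\Theta$ is $\tau$-Lipschitz on $\UU$, with $\tau>0$.
\end{assumption}

\subsection{(VIP) and its KKT mapping}

For $x=(u,p)\in\XX$, let $A(x)$ be the set of all $a\in\RR^{n+m}$ such that
\begin{align}
J(u')-J(u)+\ip{p}{\Theta(u')-\Theta(u)}&\ge\ip{a_u}{u'-u},&&\forall u'\in\UU,\label{Au}\\
\ip{a_p+\Theta(u)}{p'-p}&\le0,&&\forall p'\in\CC^*.\label{Ap}
\end{align}
Put $F(x):=(G(u),0)$. The \emph{KKT mapping} is $H:=F+A$. Under the subdifferential sum rule it takes the form used in~\cite{ZZZ},
\[
H(u,p)=\begin{pmatrix}G(u)+\partial J(u)+\partial\ip{p}{\Theta}(u)+\mathcal N_{\UU}(u)\\-\Theta(u)+\mathcal N_{\CC^*}(p)\end{pmatrix},
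\]
where $\mathcal N$ denotes the normal cone. We call $x$ a \emph{KKT point} if $0\in H(x)$, and an \emph{$\eps$-KKT point} if $\dist(0,H(x))\le\eps$. At a KKT point, \eqref{Ap} gives $\Theta(u)\in-\CC$ and $\ip{p}{\Theta(u)}=0$, and then \eqref{Au} shows that $u$ solves (VIP).

\begin{proposition}[Properties of $A$]\label{prop:A}
Under Assumption~\ref{A1}, $A$ is monotone and $H$ has a closed graph.
\end{proposition}
\begin{proof}
Let $a\in A(u,p)$ and $a'\in A(u',p')$. Adding the two instances of \eqref{Au} gives
\begin{equation}\label{monu}
\ip{a_u-a'_u}{u-u'}\ge\ip{p-p'}{\Theta(u)-\Theta(u')}.
\end{equation}
The two instances of \eqref{Ap} give $\ip{a_p-a_p'}{p-p'}\ge-\ip{p-p'}{\Theta(u)-\Theta(u')}$, and monotonicity follows. Both \eqref{Au} and \eqref{Ap} pass to limits by (H$_2$) and (H$_4$), and $F$ is continuous.
\end{proof}

\subsection{The weak primal-dual coherence condition}

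Our hypothesis is the weak Minty condition of~\cite{DDJ,PLPFC}, imposed on the KKT mapping.

\begin{definition}[Weak coherence]
For $\rho\ge0$, let $\setS_\rho$ be the set of KKT points $x^\natural$ such that
\begin{equation}\label{wm}
\ip{f}{x-x^\natural}\ge-\rho\|f\|^2,\qquad\forall x\in\XX,\ \forall f\in H(x).
\end{equation}
We say that (VIP) is \emph{$\rho$-weakly coherent} if $\setS_\rho\ne\emptyset$.
\end{definition}

\begin{assumption}\label{A2}
(VIP) is $\rho$-weakly coherent, and $\delta=1-\rho L>0$.
\end{assumption}

\section{Sufficient Conditions for Weak Coherence}\label{sec:suff}

The coherence condition of~\cite{ZZZ} asks for $x^\natural=(u^\natural,p^\natural)\in\XX$ with
\begin{align}
\ip{G(u)}{u-u^\natural}+J(u)-J(u^\natural)+\ip{p^\natural}{\Theta(u)-\Theta(u^\natural)}&\ge0,&&\forall u\in\UU,\label{M1}\\
\ip{\Theta(u^\natural)}{p-p^\natural}&\le0,&&\forall p\in\CC^*.\label{M2}
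\end{align}

\begin{proposition}[Sufficient conditions for Assumption~\ref{A2}]\label{prop:suff}
Let Assumption~\ref{A1} hold.
\begin{itemize}
\item[\rm(i)] Every solution of \eqref{M1}--\eqref{M2} belongs to $\setS_0$.
\item[\rm(ii)] Suppose that a KKT point $x^\natural$ satisfies $\ip{f}{x-x^\natural}\ge-\rho_1\|f_u\|^2-\rho_2\|f_p\|^2$ on the graph of $H$, where $0\le\rho_1<1/L$ and $\rho_2\ge0$ is arbitrary. Then Assumption~\ref{A2} holds once $\Theta$ is replaced by $c\Theta$ with $c>\sqrt{\rho_2L}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Insert $u^\natural+t(u-u^\natural)$ in \eqref{M1}, use convexity, divide by $t$ and let $t\downarrow0$. Together with \eqref{M2}, this shows that $0\in H(x^\natural)$. For $f\in H(x)$, conditions \eqref{Au}--\eqref{Ap} with $(u',p')=x^\natural$ give
\[
\ip{f}{x-x^\natural}\ge\ip{G(u)}{u-u^\natural}+J(u)-J(u^\natural)+\ip{p^\natural}{\Theta(u)}-\ip{p}{\Theta(u^\natural)}.
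\]
The right side is nonnegative by \eqref{M2} and \eqref{M1}.

(ii) The substitution leaves $\Gamma$ unchanged and sends $(p,f_p)$ to $(p/c,cf_p)$. It preserves $\ip{f}{x-x^\natural}$, so \eqref{wm} holds with $\rho=\max\{\rho_1,\rho_2/c^2\}<1/L$.
\end{proof}

By (i), every problem covered by the main theorem of~\cite{ZZZ} satisfies Assumption~\ref{A2}. Example~\ref{ex:strict} shows that the converse fails.

\section{Lagrangian Cutting Approach to Variational Inequalities (LCAVI)}\label{sec:alg}

Assumptions~\ref{A1} and~\ref{A2} are in force in this section. Dividing $G$, $J$ and $\Theta$ by $L$ replaces $(H,\rho,\tau)$ by $(H/L,\rho L,\tau/L)$. We therefore state and analyze the method for
\[
L=1,\qquad\delta=1-\rho\in(0,1].
\]
In this normalization $I+H$ is monotone, by Proposition~\ref{prop:A}.

\subsection{Scheme LCAVI}

The parameters are
\[
\sigma:=10^{-5},\qquad\lambda:=\sigma\delta,\qquad\kappa:=1+\tau^2/9,\qquad K:=\lceil\kappa\ln(12\kappa/\lambda)\rceil .
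\]
The scheme uses two procedures. The first solves $t\in3x+A(x)$ approximately by multiplier updates. This is a proximal augmented Lagrangian step, and it does not evaluate $G$.

\hr\textbf{Procedure Prox$(t,q^0)$}, for $t\in\RR^{n+m}$ and $q^0\in\CC^*$
\hr For $j=0,\dots,K$:
\begin{align}
w^j&:=\arg\min_{u\in\UU}\ J(u)+\ip{q^j}{\Theta(u)}+\tfrac32\|u-t_u/3\|^2;\label{sub}\\
\theta^j&:=\tfrac{\tau^2}{3}q^j+\Theta(w^j);\qquad q^{j+1}:=\Pi\big((t_p+\theta^j)/(3\kappa)\big).\nonumber
\end{align}
Set $x:=(w^K,q^K)$, $e:=(0,\theta^{K-1}-\theta^K)$ and $a:=t+e-3x$. Return $(x,a)$.
\hr

Subproblem \eqref{sub} has the form of the primal subproblem of ALAVI. In particular, it splits into blocks if $\UU$ is a product and $J$ and $\Theta$ are additive. The second procedure produces a candidate solution near a given point $z$, and a half-space that separates $z$ from $\setS_\rho$.

\hr\textbf{Procedure Cut$(z)$}, for $z\in\RR^{n+m}$
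\hr\textbf{Start.} Let $\bar z$ be the projection of $z$ onto $\XX$, and set
\[
(x^0,a^0):=\mathrm{Prox}(3z-F(\bar z),\bar z_p),\qquad f^0:=F(x^0)+a^0,\qquad\nu:=\|x^0-z\|.
\]
If $f^0=0$, the whole method stops at the KKT point $x^0$.

\noindent\textbf{Iterate $k=1,2,\dots$} Update the running sums
\[
s^k:=\lambda\sum_{j=0}^{k-1}f^j,\qquad Q_k:=\sum_{j=0}^{k-1}\|f^j\|^2,\qquad\beta_k:=\lambda\sum_{j=0}^{k-1}\ip{f^j}{z-x^j-\rho f^j},
\]
and put $\Lambda_k:=\|s^k\|^2+\lambda\delta Q_k$. If
\begin{equation}\label{test}
\beta_k\ge\tfrac14\Lambda_k+\sigma\nu^2,
\end{equation}
return $x^0$, $f^0$ and $\mathcal H:=\{w\mid\ip{s^k}{z-w}\ge\beta_k\}$. Otherwise set
\begin{equation}\label{step}
(x^k,a^k):=\mathrm{Prox}\big(2x^{k-1}-F(x^{k-1})+z-s^k,\ x^{k-1}_p\big),\qquad f^k:=F(x^k)+a^k.
\end{equation}
\hr

Update \eqref{step} is a single forward-backward step for the inclusion $z-s^k\in x+H(x)$, whose center $z-s^k$ drifts at a speed proportional to $\delta$. The main scheme is now short.

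\hr\textbf{LCAVI}
\hr\textbf{Input:} $z^0\in\RR^{n+m}$. \textbf{Iterate $i=0,1,\dots$}
\begin{align*}
(\hat x^i,\hat f^i,\mathcal H_i)&:=\mathrm{Cut}(z^i);\qquad\mathcal W_i:=\{w\mid\ip{w-z^i}{z^0-z^i}\le0\};\\
z^{i+1}&:=\mbox{the projection of $z^0$ onto }\ \mathcal H_i\cap\mathcal W_i\cap\bigcap_{l\ge0:\ 2^l\le i}\mathcal W_{2^l}.
\end{align*}
\hr

The output sequence is $\{\hat x^i\}$. Projecting $z^0$ onto $\mathcal H_i\cap\mathcal W_i$ is the device of Haugazeau~\cite{Hau} and of Solodov and Svaiter~\cite{SS}, and half-space projections for weak Minty problems appear in~\cite{PLPFC,PMC}. Retaining old half-spaces follows~\cite{YH,BD}, although here only $O(\log i)$ of them are stored.

\subsection{The Lyapunov analysis of the two procedures}

\begin{lemma}[Accuracy of Prox]\label{lem:prox}
The output of $\mathrm{Prox}(t,q^0)$ satisfies $x\in\XX$, $a\in A(x)$ and $3x+a=t+e$, with $\|e\|\le\lambda\|x_p-q^0\|$.
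\end{lemma}
\begin{proof}
The optimality condition of \eqref{sub} is \eqref{Au} at $(w^j,q^j)$ with $a_u=t_u-3w^j$. The vector $a_p+\Theta(w^K)=t_p+\theta^{K-1}-3\kappa q^K$ is normal to $\CC^*$ at $q^K$, which is \eqref{Ap}. Hence $a\in A(x)$.

Consider two multipliers in $\CC^*$, and let $\Delta q$, $\Delta w$, $\Delta\Theta$, $\Delta\theta$ be the differences of the corresponding quantities in Prox. By \eqref{monu},
$\ip{\Delta q}{\Delta\Theta}\le-3\|\Delta w\|^2\le-3\tau^{-2}\|\Delta\Theta\|^2$.
Expanding $\|\Delta\theta\|^2$ then gives $\|\Delta\theta\|\le\frac{\tau^2}3\|\Delta q\|=3\kappa\omega\|\Delta q\|$, where $\omega:=1-1/\kappa$. So $q^j\mapsto q^{j+1}$ is an $\omega$-contraction, and $\|e\|\le3\kappa\omega^K\|q^1-q^0\|$. Since $\omega^K\le\lambda/(12\kappa)\le\frac12$,
\[
\|q^1-q^0\|\le\|q^1-q^{K+1}\|+\|q^{K+1}-q^K\|+\|q^K-q^0\|\le2\|q^K-q^0\|+\tfrac12\|q^1-q^0\|.
\]
Therefore $\|e\|\le12\kappa\omega^K\|q^K-q^0\|\le\lambda\|q^K-q^0\|$.
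\end{proof}

Now fix a call $\mathrm{Cut}(z)$. By Lemma~\ref{lem:prox}, $f^j\in H(x^j)$ for all $j$. Let $e^j$ be the error of the call to Prox that produced $x^j$, and define
\[
y^j:=x^j+f^j-z,\qquad\tilde r^j:=y^j+s^j,\qquad r^j:=y^j+s^{j+1},\qquad M_j:=\lambda\|f^j\|^2,
\]
with $s^0:=0$. We have $f^0+3(x^0-z)=F(x^0)-F(\bar z)+e^0$. This vector has norm at most $(1+\lambda)\|x^0-\bar z\|\le1.1\nu$. Consequently,
\begin{equation}\label{anchor}
\|f^0\|\le5\nu,\qquad\|y^0\|^2\le10\nu^2,\qquad\ip{y^0}{x^0-z}\le-0.9\nu^2,\qquad\|y^0+x^0-z\|\le2.1\nu .
\end{equation}
We suppose that $f^0\ne0$, so that $\nu>0$. An index $k\ge1$ is called \emph{unsuccessful} if \eqref{test} fails at each of $1,\dots,k$. In that case $x^k$ and $f^k$ are defined.

\begin{lemma}[Estimation of $\Lambda_k$ and of the tracking error]\label{lem:energy}
If $k$ is unsuccessful, then
\begin{equation}\label{Lam}
\Lambda_k\le8M_k+0.03\nu^2,
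\end{equation}
\begin{equation}\label{track}
\|\tilde r^k\|^2\le11\nu^2+4M_k,\qquad\lambda\sum_{j=0}^{k-1}\|r^j\|^2\le35(11\nu^2+4M_k).
\end{equation}
\end{lemma}
\begin{proof}
For $1\le j\le k$, put
\[
d^j:=x^j-x^{j-1},\qquad b^j:=d^j+F(x^j)-F(x^{j-1}),\qquad c^j:=a^j-a^{j-1},
\]
and let $h_j:=(\|b^j\|^2+\|c^j\|^2)^{1/2}$ and $v_j:=\|f^j-f^{j-1}\|$. We use the sums
\[
E:=\sum_{j=1}^kh_j^2,\qquad V:=\sum_{j=1}^kv_j^2,\qquad P:=\sum_{j=0}^{k-1}\ip{f^j}{r^j}.
\]
Since $\|b^j-d^j\|\le\|d^j\|$ and $A$ is monotone,
\begin{equation}\label{coco}
2\ip{b^j}{d^j}\ge\|b^j\|^2,\qquad\ip{c^j}{d^j}\ge0.
\end{equation}
From \eqref{step} and $y^j-y^{j-1}=b^j+c^j$ we get
\begin{equation}\label{rec}
r^{j-1}=-3d^j-c^j+e^j,\qquad\tilde r^j=r^{j-1}+b^j+c^j,\qquad d^j=b^j+c^j-(f^j-f^{j-1}).
\end{equation}
Lemma~\ref{lem:prox} gives $\|e^j\|\le\lambda\|d^j\|\le\lambda(\sqrt2h_j+v_j)$. The argument has three steps.

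\emph{Step 1: Bound $E$ in terms of $P$.}
By \eqref{rec} and \eqref{coco},
\begin{align*}
\|r^{j-1}\|^2-\|\tilde r^j\|^2&=6\ip{b^j+c^j}{d^j}+\|c^j\|^2-\|b^j\|^2-2\ip{b^j+c^j}{e^j}\\
&\ge h_j^2-2\sqrt2\lambda h_j(\sqrt2h_j+v_j)\ \ge\ (1-6\lambda)h_j^2-\lambda v_j^2.
\end{align*}
Since $\tilde r^j=r^j-\lambda f^j$, we also have $\|r^j\|^2-\|\tilde r^j\|^2=2\lambda\ip{f^j}{r^j}-\lambda^2\|f^j\|^2$. Summing, and using $\tilde r^0=y^0$ and \eqref{anchor}, we obtain
\begin{equation}\label{S1}
0.9E+\|\tilde r^k\|^2\le10\nu^2+\lambda V+2\lambda P-\lambda^2Q_k.
\end{equation}

\emph{Step 2: Bound $P$ in terms of $E$.}
Eliminating $d^j$ in \eqref{rec} yields
\begin{equation}\label{rform}
r^{j-1}=3(f^j-f^{j-1})-3b^j-4c^j+e^j.
\end{equation}
Take the inner product with $f^{j-1}$. Since $\|3b^j+4c^j-e^j\|\le6h_j+\lambda v_j$,
\begin{align*}
\ip{f^{j-1}}{r^{j-1}}&\le\tfrac32\big(\|f^j\|^2-\|f^{j-1}\|^2-v_j^2\big)+(6h_j+\lambda v_j)\|f^{j-1}\|\\
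&\le\tfrac32\big(\|f^j\|^2-\|f^{j-1}\|^2\big)-v_j^2+6h_j\|f^{j-1}\|+\tfrac12\lambda^2\|f^{j-1}\|^2.
\end{align*}
Summation and the Cauchy--Schwarz inequality give
\begin{equation}\label{S2}
\lambda P\le\tfrac32M_k-\lambda V+6\lambda\sqrt{EQ_k}+\tfrac12\lambda^3Q_k.
\end{equation}
Insert \eqref{S2} into \eqref{S1} and use $12\lambda\sqrt{EQ_k}\le0.4E+90\lambda^2Q_k$. The result is
\begin{equation}\label{S3}
\tfrac12E+\lambda V+\|\tilde r^k\|^2\le10\nu^2+3M_k+90\lambda^2Q_k.
\end{equation}

\emph{Step 3: Bound $\beta_k$ from below.}
Since $z-x^j=f^j-y^j$, $y^j=r^j-s^{j+1}$ and $\lambda f^j=s^{j+1}-s^j$,
\begin{equation}\label{beta}
\beta_k=\lambda\delta Q_k-\lambda\sum_{j=0}^{k-1}\ip{f^j}{y^j}=\lambda\delta Q_k+\tfrac12\|s^k\|^2+\tfrac12\lambda^2Q_k-\lambda P.
\end{equation}
Because $\lambda=\sigma\delta$, Young's inequality and \eqref{S3} give
\[
6\lambda\sqrt{EQ_k}\le\tfrac14\lambda\delta Q_k+36\sigma E\le\big(\tfrac14+6480\sigma^2\big)\lambda\delta Q_k+216\sigma M_k+720\sigma\nu^2.
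\]
With \eqref{S2} and \eqref{beta}, this shows that $\beta_k\ge\frac12\Lambda_k-2M_k-720\sigma\nu^2$. As \eqref{test} fails at $k$, we get $\Lambda_k\le8M_k+2884\sigma\nu^2$, which implies \eqref{Lam}.

Finally, $\lambda^2Q_k\le\sigma\Lambda_k$, so by \eqref{Lam} the right side of \eqref{S3} is at most $11\nu^2+4M_k$. By \eqref{rform}, $\|r^{j-1}\|\le(3+\lambda)v_j+(5+2\lambda)h_j$, whence $\|r^{j-1}\|^2\le35(v_j^2+h_j^2)$. Both parts of \eqref{track} now follow from \eqref{S3}.
\end{proof}

The next lemma shows that $M_k$ must grow for as long as the test fails, while weak coherence keeps it bounded.

\begin{lemma}[Two-sided estimation of $M_k$]\label{lem:M}
If $k$ is unsuccessful and $x^\natural\in\setS_\rho$, then
\[
\Big(\frac{k\lambda}{5000}-3\Big)\nu^2\ \le\ M_k\ \le\ \nu^2+\|z-x^\natural\|^2.
\]
\end{lemma}
\begin{proof}
By monotonicity of $I+H$,
\[
0\le\ip{y^j-y^0}{x^j-x^0}=\|y^j\|^2+\ip{y^0-y^j}{f^j}-\ip{y^0+x^0-z}{y^j}+\ip{y^0}{x^0-z}.
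\]
Using \eqref{anchor} and $2.1\nu\|y^j\|\le0.4\nu^2+3\|y^j\|^2$, we deduce
$\frac12\nu^2\le4\|y^j\|^2+\ip{y^0-y^j}{f^j}$.
Multiply by $\lambda$ and sum over $0\le j<k$. By $y^j=r^j-s^{j+1}$ and the first equality in \eqref{beta},
\[
\tfrac12k\lambda\nu^2\le8\lambda\sum_{j=0}^{k-1}\|r^j\|^2+8\lambda\sum_{j=1}^{k}\|s^j\|^2+\ip{y^0}{s^k}+\beta_k.
\]
The first term is at most $3080\nu^2+1120M_k$, by \eqref{track}. Since \eqref{Lam} holds at each of $1,\dots,k$, the second is at most
\[
64\lambda(\lambda Q_k+M_k)+0.24k\lambda\nu^2\le64\sigma\Lambda_k+M_k+\tfrac14k\lambda\nu^2.
\]
The third is at most $5\nu^2+\frac12\Lambda_k$. The fourth is at most $\frac14\Lambda_k+\sigma\nu^2$, because \eqref{test} fails. Applying \eqref{Lam} once more gives $\frac14k\lambda\nu^2\le3087\nu^2+1129M_k$, which implies the lower bound.

For the upper bound, let $\xi:=x^k+f^k-x^\natural=\tilde r^k-s^k+z-x^\natural$. Monotonicity of $I+H$ and $0\in H(x^\natural)$ give $\ip{\xi}{\xi-f^k}\ge0$. Condition \eqref{wm} gives $\ip{f^k}{\xi}\ge\delta\|f^k\|^2=M_k/\sigma$. By Lemma~\ref{lem:energy},
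\[
10^5M_k\le\|\xi\|^2\le3\big(\|\tilde r^k\|^2+\Lambda_k+\|z-x^\natural\|^2\big)\le36M_k+34\nu^2+3\|z-x^\natural\|^2.\qedhere
\]
\end{proof}

\begin{proposition}[Depth and cost of a cut]\label{prop:cut}
If $f^0\ne0$, then $\mathrm{Cut}(z)$ returns at a finite index $k=N$, after $N+1$ evaluations of $G$ and $N$ calls to $\mathrm{Prox}$. With $\Delta:=\dist(z,\mathcal H)$ and an absolute constant $C_0$, we have:
\begin{itemize}
\item[\rm(i)] $\setS_\rho\subseteq\mathcal H$ and $\Delta^2\ge\sigma\nu^2/2$;
\item[\rm(ii)] $(N+1)\nu^2\le C_0\Delta^2/\delta$;
\item[\rm(iii)] $N\le C_0\delta^{-1}\ln(2+\|z-x^\natural\|/\nu)$ for every $x^\natural\in\setS_\rho$.
\end{itemize}
\end{proposition}
\begin{proof}
The two bounds of Lemma~\ref{lem:M} are incompatible for large $k$, so $N$ is finite. The mapping $F$ is evaluated at $\bar z,x^0,\dots,x^{N-1}$.

(i) Summing \eqref{wm} over the pairs $(x^j,f^j)$ with $j<N$ gives $\ip{s^N}{z-x^\natural}\ge\beta_N$, that is, $x^\natural\in\mathcal H$. As $\beta_N>0$, we have $s^N\ne0$. By \eqref{test},
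\begin{equation}\label{depth}
\Delta^2=\frac{\beta_N^2}{\|s^N\|^2}\ge\frac{(\Lambda_N/4+\sigma\nu^2)^2}{\Lambda_N}\ge\frac{\Lambda_N}{16}+\frac{\sigma\nu^2}{2}.
\end{equation}

(ii) Let $N_0:=\lceil20000/\lambda\rceil$. Lemma~\ref{lem:M} gives $M_k\ge\nu^2$ for $N_0\le k<N$. Hence $\Lambda_N\ge\delta\sum_{k<N}M_k\ge\delta(N-N_0)\nu^2$, and
\[
\delta(N+1)\nu^2\le\Lambda_N+(20000/\sigma+2)\nu^2.
\]
By \eqref{depth}, the right side is at most an absolute multiple of $\Delta^2$.

(iii) Let $N_1:=N_0+\lceil1/\delta\rceil$. We may suppose that $N>N_1$, in which case $\lambda\delta Q_{N_1}\ge\nu^2$. For $N_0\le k<N$, inequality \eqref{Lam} gives $\lambda\delta Q_k\le9M_k$, and so $Q_{k+1}\ge(1+\delta/9)Q_k$. Therefore
\[
(1+\delta/9)^{N-1-N_1}\nu^2\le\lambda\delta Q_{N-1}\le9M_{N-1}\le9\big(\nu^2+\|z-x^\natural\|^2\big).
\]
Taking logarithms completes the proof.
\end{proof}

\subsection{Global convergence}

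Let $D:=\dist(z^0,\setS_\rho)$, and let $\nu_i$, $N_i$ and $\Delta_i$ refer to the call $\mathrm{Cut}(z^i)$.

\begin{theorem}[Global convergence of LCAVI]\label{thm:conv}
Under Assumptions~\ref{A1} and~\ref{A2}, LCAVI is well defined and $\sum_i\Delta_i^2\le D^2$. Either it stops at a KKT point, or the whole sequences $\{z^i\}$ and $\{\hat x^i\}$ converge to the same KKT point. The primal part of this point solves (VIP).
\end{theorem}
\begin{proof}
We show by induction that $\setS_\rho\subseteq\mathcal W_i$. The set $\mathcal W_0$ is the whole space. If the claim holds up to $i$, then the polyhedron defining $z^{i+1}$ contains $\setS_\rho$, by Proposition~\ref{prop:cut}(i). So $z^{i+1}$ exists and $\|z^{i+1}-z^0\|\le D$. By the projection inequality, that polyhedron lies in $\mathcal W_{i+1}$, which completes the induction.

Every $w\in\mathcal W_i$ satisfies
\begin{equation}\label{pyth}
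\|w-z^i\|^2\le\|w-z^0\|^2-\|z^i-z^0\|^2.
\end{equation}
Take $w=z^{i+1}\in\mathcal H_i\cap\mathcal W_i$. It follows that $\|z^i-z^0\|$ increases to a limit $\ell\le D$, and that
\[
\sum_i\Delta_i^2\le\sum_i\|z^{i+1}-z^i\|^2\le D^2 .
\]
Suppose that the method does not stop. For $i\ge2^l$ we have $z^i\in\mathcal W_{2^l}$, so \eqref{pyth} gives
\[
\sup_{i\ge2^l}\|z^i-z^{2^l}\|^2\le\ell^2-\|z^{2^l}-z^0\|^2\longrightarrow0\qquad(l\to\infty).
\]
Thus $\{z^i\}$ is a Cauchy sequence, with a limit $\bar x$. Since $\Delta_i\to0$, Proposition~\ref{prop:cut}(i) gives $\nu_i\to0$. Hence $\hat x^i\to\bar x$, and $\hat f^i\to0$ by \eqref{anchor}. As $\hat f^i\in H(\hat x^i)$ and the graph of $H$ is closed, $0\in H(\bar x)$.
\end{proof}

The limit need not belong to $\setS_\rho$, and the proof does not use \eqref{wm} at the limit.

\section{Iteration Complexity Analysis for LCAVI}\label{sec:rate}

\subsection{Non-ergodic rate of convergence under weak coherence}

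We return to a general $L$. LCAVI is run on the normalized data, and residuals are measured in the original units. For $T\ge2$, let $R_T$ be the smallest of the norms $\|\hat f^i\|$ computed within the first $T$ evaluations of $G$. If the method has stopped by then, $R_T=0$. The corresponding $\hat x^i$ is an $R_T$-KKT point, with $\hat f^i$ as an explicit certificate.

\begin{theorem}[Non-ergodic rate]\label{thm:rate}
Under Assumptions~\ref{A1} and~\ref{A2}, with the absolute constant $C_1:=25C_0$,
\[
\sum_{T=2}^\infty R_T^2\le\frac{C_1L^2D^2}{1-\rho L},\qquad\lim_{T\to\infty}\sqrt T\,R_T=0.
\]
LCAVI finds an $\eps$-KKT point within
\[
2+\frac{C_1L^2D^2}{(1-\rho L)\,\eps^2}
\]
evaluations of $G$. It solves at most $K+1=O(\kappa\ln(2\kappa/\delta))$ subproblems \eqref{sub} per evaluation, where $\kappa=1+\tau^2/(9L^2)$.
\end{theorem}
\begin{proof}
By scaling, let $L=1$. The pair $(\hat x^i,\hat f^i)$ is available after the second evaluation in $\mathrm{Cut}(z^i)$. It remains the most recent pair for exactly $N_i+1$ values of $T$. By \eqref{anchor}, Proposition~\ref{prop:cut}(ii) and Theorem~\ref{thm:conv},
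\[
\sum_{T\ge2}R_T^2\le25\sum_i(N_i+1)\nu_i^2\le\frac{C_1}{\delta}\sum_i\Delta_i^2\le\frac{C_1D^2}{\delta}.
\]
Since $R_T$ is nonincreasing, $(T-1)R_T^2\le C_1D^2/\delta$. Moreover $\frac T2R_T^2\le\sum_{j>T/2}R_j^2\to0$. Each call to Prox solves $K+1$ subproblems.
\end{proof}

\begin{remark}[The coherent case]
Under the hypothesis of~\cite{ZZZ} we may take $\rho=0$. The number of evaluations is then $O(L^2D^2/\eps^2)$, however large $\tau$ is. Alternatively, one may use $L+\tau$ as the Lipschitz bound for $G$. Then $K\le16$, and the total number of subproblems is $O((L+\tau)^2D^2/\eps^2)$.
\end{remark}

\begin{remark}[General inclusions]
The structure of (VIP) enters only through Proposition~\ref{prop:A} and Lemma~\ref{lem:prox}. Suppose that $F$ is $L$-Lipschitz on a Euclidean space, $A$ is maximal monotone, and $H=F+A$ has a zero satisfying \eqref{wm} with $\rho L<1$. Take $\bar z=z$, and let Prox solve $t\in3x+A(x)$ exactly, so that $e=0$. Theorems~\ref{thm:conv} and~\ref{thm:rate} then hold with at most one resolvent of $A$ per evaluation of $F$. This is the setting and the oracle of~\cite{AKW,PMC}.
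\end{remark}

\subsection{A matching lower bound}

Let $\mathcal G(n,L,\rho,D)$ be the class of $L$-Lipschitz mappings $G:\RR^n\to\RR^n$ having a zero $u^\natural$ with $\|u^\natural\|\le D$ and
\[
\ip{G(u)}{u-u^\natural}\ge-\rho\|G(u)\|^2,\qquad\forall u\in\RR^n.
\]
Each such $G$ gives an instance of (VIP) with $\UU=\RR^n$, $J=0$, $\Theta\equiv-1$ and $\CC=\RR_+$. For this instance $(u^\natural,0)\in\setS_\rho$ and $\dist(0,H(u,p))\ge\|G(u)\|$. By a \emph{method} we mean any rule that knows $n,L,\rho,D,\eps$, evaluates $G$ at adaptively chosen points, and outputs a point.

\begin{lemma}[A hard chain]\label{lem:chain}
For $\rho\in[0,1)$ and $N\ge2$, there is a $1$-Lipschitz mapping $\Phi:\RR^N\to\RR^N$ with a zero $x^*$ such that, for all $x$:
\begin{itemize}
\item[\rm(a)] $\ip{\Phi(x)}{x-x^*}\ge-\rho\|\Phi(x)\|^2$, and $\|x^*\|^2\le1+128(1-\rho)N$;
\item[\rm(b)] if $x_j=\dots=x_N=0$, then $\Phi_l(x)=0$ for all $l>j$;
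\item[\rm(c)] if $x_N=0$, then $\|\Phi(x)\|\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Case 1: $\rho\le1/2$.} Put $\psi_0:=1$, $\psi_j:=\min\{1,\max\{0,x_j/8\}\}$, and
\[
\Phi_j(x):=-4\psi_{j-1}(1-\psi_j),\qquad x^*:=(8,\dots,8).
\]
The component $\Phi_j$ depends only on $x_{j-1}$ and $x_j$, and is $\frac12$-Lipschitz in each. So $\Phi$ is $1$-Lipschitz. Property (a) holds because $\Phi_j(x)(x_j-8)\ge0$ and $\|x^*\|^2=64N$. Property (b) is immediate. If $x_N=0$, the first $j$ with $\psi_j\le\frac12$ has $|\Phi_j(x)|\ge1$, which gives (c).

\emph{Case 2: $\rho>1/2$.} Let $\alpha:=\sqrt{1-\rho^2}$ and $\phi(t):=\min\{t,\max\{1,\rho t\}\}$. The function $\phi$ is $1$-Lipschitz, $\phi(t)/t\in[\rho,1]$ for $t\ne0$, and $\phi(t)=t$ whenever $\phi(t)<1$. Set
\[
x^*:=(\alpha/\rho,\dots,\alpha/\rho,1),\qquad\xi:=x-x^*.
\]
The bound on $\|x^*\|$ holds because $\alpha^2/\rho^2\le6(1-\rho)$. Starting from $c_N:=-\xi_N$, define for $j=N-1,\dots,1$
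\begin{equation}\label{chain}
\begin{pmatrix}g_{j+1}\\ \hat c_j\end{pmatrix}:=\begin{pmatrix}\rho&\alpha\\-\alpha&\rho\end{pmatrix}\begin{pmatrix}\xi_j\\c_{j+1}\end{pmatrix},\qquad c_j:=\phi(\hat c_j).
\end{equation}
Finally put $g_1:=c_1$ and $\Phi(x):=-g$. Then $\Phi(x^*)=0$. The mapping $\Phi$ is a composition of isometries and of applications of $\phi$ to single coordinates, so it is $1$-Lipschitz.

If $x_N=0$, then $c_N=1$. If $x_l=0$ and $c_{l+1}=1$, then \eqref{chain} gives $g_{l+1}=0$, $\hat c_l=1/\rho$ and $c_l=1$. Backward induction proves (b).

Inverting the rotation in \eqref{chain} gives
\begin{equation}\label{inv}
\xi_j=\rho g_{j+1}-\alpha\hat c_j,\qquad c_{j+1}=\alpha g_{j+1}+\rho\hat c_j.
\end{equation}
Suppose that $x_N=0$, and let $l$ be the smallest index with $c_l\ge1$. Then $\hat c_j=c_j$ for $j<l$, so
\[
1\le c_l=\rho^{l-1}g_1+\alpha\sum_{j=2}^l\rho^{l-j}g_j.
\]
The squares of the coefficients on the right sum to $1$. Hence $\|g\|\ge1$, which is (c).

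It remains to show that $\ip g\xi\le\rho\|g\|^2$. By \eqref{inv},
\[
\ip g\xi=\rho\sum_{j=1}^{N-1}g_jg_{j+1}+\sum_{j=2}^{N-1}(\rho\hat c_{j-1}-c_j)\hat c_j-\alpha c_1\hat c_1-g_N(\alpha g_N+\rho\hat c_{N-1}).
\]
The first term is at most $\rho\|g\|^2-\frac\rho2(c_1^2+g_N^2)$. Since $c_j\hat c_j\ge\rho\hat c_j^2$, the second is at most
$\frac\rho2\sum_{j=2}^{N-1}(\hat c_{j-1}^2-\hat c_j^2)=\frac\rho2(\hat c_1^2-\hat c_{N-1}^2)$. Therefore
\[
\ip g\xi-\rho\|g\|^2\le\Big[\frac\rho2(\hat c_1^2-c_1^2)-\alpha c_1\hat c_1\Big]-\frac\rho2(g_N+\hat c_{N-1})^2-\alpha g_N^2.
\]
As $c_1^2\ge\rho^2\hat c_1^2$ and $c_1\hat c_1\ge\rho\hat c_1^2$, the bracket is at most $\rho(\alpha^2/2-\alpha)\hat c_1^2\le0$.
\end{proof}

Without $\phi$, recursion \eqref{chain} is the familiar factorization of an orthogonal Hessenberg matrix into plane rotations. The role of $\phi$ is to stop the residual from decaying along the chain. We pass from the chain to arbitrary methods by the classical resisting oracle argument~\cite{NY,CDHS}.

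\begin{theorem}[Optimality of LCAVI]\label{thm:lower}
Let $0\le\rho<1/L$, $0<\eps\le LD/64$,
\[
N:=\Big\lfloor\frac{L^2D^2}{1024\,(1-\rho L)\,\eps^2}\Big\rfloor,
\]
and $n\ge2N$. For every deterministic method that makes fewer than $N$ evaluations, there is $G\in\mathcal G(n,L,\rho,D)$ on which its output $u$ satisfies $\|G(u)\|\ge2\eps$.
\end{theorem}
\begin{proof}
Note that $N\ge4$. Take $\Phi$ and $x^*$ from Lemma~\ref{lem:chain}, with parameter $\rho L$. For an $n\times N$ matrix $B$ with orthonormal columns $B_1,\dots,B_N$, define
\[
G(u):=2\eps\,B\,\Phi\big(LB^\top u/(2\eps)\big),\qquad u^\natural:=2\eps Bx^*/L.
\]
We have $\|u^\natural\|^2\le4\eps^2(1+128\delta N)/L^2\le D^2$, so $G\in\mathcal G(n,L,\rho,D)$ by (a).

We may assume that the method queries $u^1,\dots,u^{N-1}$ and outputs $u^N$. When $u^j$ is announced, choose a unit vector $B_j$ orthogonal to $u^1,\dots,u^j$ and to $B_1,\dots,B_{j-1}$. This is possible since $n\ge2N$. Coordinates $j,\dots,N$ of $B^\top u^j$ then vanish. By (b), $G(u^j)$ depends only on $B_1,\dots,B_j$, so it can be returned at once and agrees with the final $G$. At the output, (c) gives $\|G(u^N)\|\ge2\eps$.
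\end{proof}

\subsection{Intractability when $\rho L\ge1$}

\begin{theorem}[Sharpness of the threshold]\label{thm:hard}
Let $\rho L\ge1$, $n\ge2$ and $D,\eps>0$. For every randomized method that makes at most $T$ evaluations, there is $G\in\mathcal G(n,L,\rho,D)$ on which its output $u$ satisfies
\[
\Pr\big[\|G(u)\|\le\eps\big]\le(T+1)\Big(\frac{4\eps}{LD}\Big)^{n-1}.
\]
\end{theorem}
\begin{proof}
Let $\mathbf e_1$ be the first coordinate vector. For $w$ with $w_1=0$ and $\|w\|\le D$, put
\[
G_w(u):=g_w(u)\,\mathbf e_1,\qquad g_w(u):=\max\big\{-Lu_1,\ \min\{2\eps,L\|u-w\|\}\big\}.
\]
This mapping is $L$-Lipschitz and vanishes at $w$. Since $g_w(u)\ge0$ and $u_1\ge-g_w(u)/L$,
\[
\ip{G_w(u)}{u-w}=g_w(u)u_1\ge-\|G_w(u)\|^2/L.
\]
Hence $G_w\in\mathcal G(n,L,\rho,D)$. Outside the open ball of radius $2\eps/L$ around $w$, it equals $\bar G(u):=\max\{-Lu_1,2\eps\}\mathbf e_1$, whose norm is at least $2\eps$.

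Choose a maximal set $W$ of such points $w$ with mutual distances at least $4\eps/L$. Comparing volumes in the hyperplane $w_1=0$ gives $|W|\ge(LD/(4\eps))^{n-1}$, and the corresponding open balls are disjoint. Fix the random choices of the method and run it on $\bar G$. Its queries and its output meet at most $T+1$ of the balls. For every other $w\in W$, the run on $G_w$ is identical and fails. Averaging over the random choices and over $w\in W$ proves the claim.
\end{proof}

\section{Polylogarithmic Complexity without Metric Subregularity}\label{sec:ell}

The fast rate in~\cite{ZZZ} is local and assumes metric subregularity. Because our cuts have a definite depth, they can instead be passed to the ellipsoid method, an idea we take from~\cite{AFSZ,SFJ}. Those papers also treat a different weak Minty condition, based on the gap function, whose admissible parameter shrinks with the radius of the domain. Here the whole range $\rho L<1$ is covered.

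We use one standard fact~\cite{GLS}. In $\RR^d$, half of an ellipsoid, cut through its center, lies in an explicitly computable ellipsoid whose volume is at most $e^{-1/(2d+2)}$ times the original volume.

\begin{theorem}[Complexity in fixed dimension]\label{thm:ell}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Suppose that a bound $D\ge\|z^0-x^\natural\|$ is known for some $x^\natural\in\setS_\rho$, and let $0<\eps\le LD$. Then an $\eps$-KKT point can be found with
\[
O\Big(\frac{(n+m)^2}{1-\rho L}\,\ln^2\frac{2LD}{\eps}\Big)
\]
evaluations of $G$ and calls to $\mathrm{Prox}$.
\end{theorem}
\begin{proof}
Let $L=1$ and $d=n+m$. Let $\mathfrak B$ be the ball around $x^\natural$ of radius $r:=\sqrt{\sigma/2}\,\eps/5\le D$. Start the ellipsoid method from the ball of radius $2D$ around $z^0$, which contains $\mathfrak B$. Let $z$ be the current center.

If $\|z-z^0\|>2D$, keep the half-space $\{w\mid\ip{z-z^0}{w-z}\le0\}$, which contains $\mathfrak B$. Otherwise start $\mathrm{Cut}(z)$, and stop with $x^0$ if $\|f^0\|\le\eps$. If $\|f^0\|>\eps$, then $\nu>\eps/5$ by \eqref{anchor}. We complete the call, at a cost of $O(\delta^{-1}\ln(2+15D/\eps))$ by Proposition~\ref{prop:cut}(iii). By part (i) of that proposition, $\Delta\ge r$. So the half-space $\{w\mid\ip{s^N}{w-z}\le0\}$ contains $\mathfrak B$, and we keep it.

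Every ellipsoid contains $\mathfrak B$. Hence at most $2d(d+1)\ln(2D/r)$ cuts are made before the method stops.
\end{proof}

\appendix
\section{Examples}\label{appendix}

In both examples we identify $\RR^3$ with $\mathbb C\times\RR$, write $u=(w,s)$, and take $J=0$ and $\CC=\RR_+$.

\begin{example}[Weakly coherent but not coherent]\label{ex:strict}
Let $\UU=\RR^3$, $\Theta(u)=s$ and $G(u)=(-e^{\mathrm i\vartheta}w,-1)$, with $0<\vartheta<\pi/2$. Then $L=1$ and
\[
H(w,s,p)=\big(-e^{\mathrm i\vartheta}w,\ p-1,\ -s+\mathcal N_{\RR_+}(p)\big).
\]
The only KKT point is $x^\natural=(0,0,1)$, where the constraint is active. For $f\in H(x)$,
\[
\ip f{x-x^\natural}\ge-|w|^2\cos\vartheta\ge-\|f\|^2\cos\vartheta,
\]
with equality at $x=(w,0,1)$. So $\setS_\rho\ne\emptyset$ exactly when $\rho\ge\cos\vartheta$. Assumption~\ref{A2} holds with $\rho=\cos\vartheta$, while coherence fails by Proposition~\ref{prop:suff}(i).
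\end{example}

\begin{example}[ALAVI need not converge under coherence]
Let $\UU=\{(w,s)\mid|w|\le2,\ 0\le s\le1\}$, $\Theta(u)=s-\frac12$ and $G(u)=(\mathrm isw,s^2)$. The standing assumptions of~\cite{ZZZ} hold. Since $\ip{G(u)}u=s^3\ge0$, the pair $(u^\natural,p^\natural)=(0,0)$ solves \eqref{M1}--\eqref{M2}. With parameters $\eta\in(0,1)$ and $\alpha,\gamma>0$, ALAVI is the iteration
\begin{gather*}
v^k=(1-\eta)u^k+\eta v^{k-1},\qquad q^k=\Pi(p^k+\gamma\Theta(u^k)),\\
u^{k+1}=\arg\min_{u\in\UU}\ \ip{G(u^k)}u+\ip{q^k}{\Theta(u)}+\tfrac1{2\alpha}\|u-v^k\|^2,\qquad p^{k+1}=\Pi(p^k+\gamma\Theta(u^{k+1})).
\end{gather*}
Fix any such parameters. Start at $u^1=v^0=(1,s_1)$ and $p^1=0$, where $0<s_1\le\min\{\frac12,\frac{1-\eta}{10\alpha}\}$. Put $\alpha':=(1-\eta)\alpha$, and consider the recursion
\begin{equation}\label{free}
u^{k+1}=v^k-\alpha G(u^k),\qquad v^{k+1}=v^k-\alpha'G(u^k),\qquad v^1=u^1.
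\end{equation}
Write $u^k=(w_k,s_k)$ and $v^k=(W_k,S_k)$. We shall see that $u^k\in\UU$ and $\Theta(u^k)\le0$ for all $k$. Hence \eqref{free} is the ALAVI sequence, with $p^k=q^k=0$.

\emph{(i) The real coordinate.} We have $s_{k+1}=S_k-\alpha s_k^2$ and $S_{k+1}=S_k-\alpha's_k^2$. Since $\alpha s_1\le\frac1{10}$, induction gives $0<S_k/2\le s_k\le S_k\le s_1$. Telescoping gives $\sum_ks_k^2\le s_1/\alpha'$, and so $S_k\to0$. As $S_{k+1}\ge S_k(1-\alpha s_k)$, this forces $\sum_ks_k=\infty$.

\emph{(ii) The complex coordinate.} With $\zeta_k:=w_k/W_k$,
\[
w_{k+1}=W_k(1-\mathrm i\alpha s_k\zeta_k),\qquad W_{k+1}=W_k(1-\mathrm i\alpha's_k\zeta_k).
\]
Starting from $\zeta_1=1$, induction gives $W_{k+1}\ne0$ and $|\zeta_{k+1}-1|\le2\alpha s_k\le\frac15$. Since $|\log(1-t)+t|\le|t|^2$ for $|t|\le\frac12$,
\[
\log(W_{k+1}/W_k)=-\mathrm i\alpha's_k+\epsilon_k,\qquad|\epsilon_k|\le2\alpha^2(s_{k-1}s_k+s_k^2),
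\]
where $s_0:=0$. Thus $\sum_k|\epsilon_k|\le4\alpha^2s_1/\alpha'\le0.4$, and $|w_k|\le1.2e^{0.4}<2$, as required.

It follows that $|W_k|$ tends to a positive limit, while the argument of $W_k$ tends to $-\infty$ with increments tending to zero. Since $\zeta_k\to1$ and $s_k\to0$, the cluster points of $\{u^k\}$ fill a whole circle of solutions. This contradicts Theorem~1(iii) in the cited version of~\cite{ZZZ}. Parts (i) and (ii) of that theorem are not affected.
\end{example}

\end{document}
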